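\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Lincat}{\mathrm{Lincat}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\act}{\triangleright}

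\begin{document}

\title{Non-compact TQFT and semisimplicity above dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing one handle from the 3-dimensional cobordism bicategory makes room for non-semisimple once extended TQFTs. We prove that in characteristic zero this happens in no higher dimension. Let $n\geq4$, and consider a once extended $n$-dimensional TQFT valued in linear categories and bimodules, with neither 0-handles nor $n$-handles and with no finiteness assumption. Every category that it assigns is semisimple, and if the theory is finite it extends uniquely to all cobordisms. In arbitrary characteristic, the category of a connected manifold is a product of equivariantizations of finite semisimple categories by finite groups. Above dimension three, the failure of Maschke's theorem is therefore the only source of non-semisimplicity.
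\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lagiotis \cite{La} associates a once extended 3-dimensional TQFT to a modular category which need not be semisimple. The theory is \emph{non-compact}: it is not defined on the 0-handle. This omission is essential, since a once extended TQFT of dimension at least three which is defined on all cobordisms assigns only semisimple categories \cite{BDSV}. It is natural to try the same device in higher dimensions. The case of most interest is dimension four, where semisimplicity is a known limitation on what a TQFT can see \cite{Re}.

In this paper we determine what can be gained this way. We work with the bicategory $\Bord_n^\circ$ whose 2-morphisms are built from handles of index $1,\dots,n-1$. It is contained in the non-compact cobordism bicategory, in either of the two conventions in use. The target is the bicategory $\Bimod$ of linear categories and bimodules over an algebraically closed field $k$.

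\begin{theorem}[\ref{sphere}, \ref{values}]\label{main}
Let $n\geq4$ and let $\Z\colon\Bord_n^\circ\to\Bimod$ be a symmetric monoidal functor. There is a family $(G_\alpha,z_\alpha)_{\alpha\in\Lambda}$ of finite groups with central elements of order at most two, with $z_\alpha=1$ in characteristic 2, such that:
\begin{enumerate}
\item $\Z(S^{n-2})\simeq\prod_{\alpha}\Rep(G_\alpha,z_\alpha)$ as a symmetric monoidal category.
\item For every closed connected $(n-2)$-manifold $N$,
\[\Z(N)\simeq\prod_\alpha\mathcal S_\alpha(N)^{\Gamma_\alpha},\qquad \Gamma_\alpha=G_\alpha/\langle z_\alpha\rangle,\]
where $\mathcal S_\alpha(N)$ is a finite semisimple category with an action of $\Gamma_\alpha$.
\end{enumerate}
\end{theorem}

The groups also decide whether the two missing handles can be restored.

\begin{theorem}[\ref{extension}]\label{main2}
The functor $\Z$ extends to the full cobordism bicategory if and only if $\Lambda$ is finite and every $|G_\alpha|$ is invertible in $k$. The extension is unique.
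\end{theorem}

\begin{corol}\label{charzero}
Let $n\geq4$ and $\operatorname{char}k=0$. Every non-compact once extended $n$-dimensional TQFT valued in $\Bimod$ assigns a semisimple category to every closed $(n-2)$-manifold. Every such theory valued in finite abelian categories is the restriction of a unique compact one.
\end{corol}

\subsection{Survey of previous literature}

Non-semisimple TQFTs in dimension three go back to Kerler and Lyubashenko \cite{KL}, and were renormalized using modified traces in \cite{DGGPR}. Lagiotis \cite{La} placed them in Lurie's non-compact framework \cite{Lu}, assuming a presentation of the cobordism bicategory. De Renzi \cite{DR} has since given a construction that does not need this assumption.

In dimension four, Costantino, Geer, Ha\"ioun and Patureau-Mirand \cite{CGHP} construct possibly non-compact TQFTs from non-semisimple ribbon categories. These are once extended by work of Ha\"ioun \cite{H24,H25}. The authors of \cite{CGHP} single out the theories which do not extend to compact ones as the promising case, and give an example in positive characteristic. By Theorem \ref{main2}, in characteristic zero there is no such theory with finite $\Lambda$, whatever algebraic input is used.

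The earlier obstructions concern theories defined on all cobordisms. The semisimplicity of their categories comes from 2-dualizability, as in \cite{Ti} and \cite[Appendix A]{BDSV}. The work closest to ours is that of Reutter \cite{Re}, extended to higher even dimensions in \cite{RS}. Reutter shows that the algebra $\Z(S^2\times S^1)$ of a compact once extended theory is semisimple, and deduces that $\Z(S^2\times S^2)\neq0$ for an indecomposable theory. We borrow the idea of reducing along a circle. The argument for semisimplicity of this algebra uses the handles that we have removed, so it has to be replaced.

\subsection{Intuition and outline of results}

In the compact case one knows that all categories are semisimple, and deduces that $S^2\times S^{n-2}$ has a non-zero invariant. We argue in the opposite direction.

The handles that remain make the pair of pants biadjoint to its reverse. The tensor product on $\Z(S^{n-3}\times S^1)$ is therefore exact, and this alone rules out nilpotent endomorphisms of its unit. Surgery on a circle gives a non-zero endomorphism $\delta$ with $\delta^2=s\delta$, where $s$ is the invariant of $S^2\times S^{n-2}$. Hence $s\neq0$. This in turn makes the coend of the symmetric category $\Z(S^{n-2})$ a separable algebra, which is only possible for representations of a finite group.

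The outline is as follows:
\begin{enumerate}
\item In Section \ref{setup} we collect the adjunctions available in $\Bord_n^\circ$, and two lemmas on exact tensor products.
\item In Section \ref{finiteness} we show that $\Z(S^{n-2})$ is a product of finite tensor categories.
\item In Section \ref{nonvanishing} we prove that $s$ is invertible.
\item In Section \ref{group} we find the groups $G_\alpha$.
\item In Section \ref{allN} we treat arbitrary $N$ and restore the missing handles.
\item In Section \ref{consequences} we give applications and discuss the hypotheses.
\end{enumerate}

\subsection{Future directions}

Our proofs use abelian categories throughout. They say nothing about theories valued in dg or stable categories, which remain a natural place to look for non-semisimple theories in dimension four. We treat only oriented manifolds. Finally, Theorem \ref{main} suggests that each factor of $\Z$ is obtained by gauging a $\Gamma_\alpha$-symmetry of a compact theory. We do not construct that theory, and we do not prove that every pair $(G,z)$ occurs.

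\subsection{Conventions and notation}

The field $k$ is algebraically closed, of any characteristic. Manifolds are smooth, compact and oriented. The reverse of a cobordism $M$ is $M^\dagger$, and the dual of an object $X$ is $X^\vee$. The category $\Rep(G,z)$ consists of the representations of $G$ on super vector spaces in which $z$ acts by the parity. From now on $n\geq4$.

\section{Setup}\label{setup}

\subsection{The source and the target}

Let $\Bord_n$ be the symmetric monoidal bicategory of closed $(n-2)$-manifolds, $(n-1)$-dimensional cobordisms, and diffeomorphism classes of $n$-dimensional cobordisms with corners \cite{SP,H24}.

\begin{definition}
The sub-bicategory $\Bord_n^{[a,b]}$ has all objects and 1-morphisms. Its 2-morphisms are the composites of mapping cylinders and of handle attachments with index in $[a,b]$. We put $\Bord_n^\circ=\Bord_n^{[1,n-1]}$.
\end{definition}

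The non-compact convention of \cite{La} gives $\Bord_n^{[1,n]}$, and that of \cite{H24} gives $\Bord_n^{[0,n-1]}$.

We identify an object of $\Bimod$ with its category $\cA$ of linear presheaves. This is an abelian category generated by its compact projective objects. The 1-morphisms are then cocontinuous linear functors. Limits, colimits and the external product $X\boxtimes Y$ are computed pointwise, so $\boxtimes$ is exact in each variable. An object is \emph{finitely generated} if it is a quotient of a compact projective.

Every $\cA$ has a dual $\cA^*$, whose compact projectives are the functors $P^*=\Hom(P,-)$ for compact projective $P\in\cA$. The category $\cA^*\boxtimes\cA$ is that of cocontinuous endofunctors of $\cA$, and
\begin{equation}\label{duality}
P^*\boxtimes Q=\Hom(P,-)\otimes Q,\qquad \mathrm{ev}(P^*\boxtimes Q)=\Hom(P,Q).
\end{equation}

We call $\cA$ \emph{finite} if it is the category of modules over a finite dimensional algebra. We do not distinguish a finite abelian category from its ind-completion. In this way the bicategory $\Lincat$ of finite abelian categories and right exact functors embeds in $\Bimod$, as in \cite[Section 5]{La}.

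We fix a symmetric monoidal functor $\Z\colon\Bord_n^\circ\to\Bimod$.

\subsection{Adjunctions}

We will repeatedly use the following description of a double.

\begin{remark}\label{double}
An $n$-dimensional $j$-handle attached to $M$, followed by its reverse, is the result of surgery on $M\times I$ along the attaching sphere placed at height $1/2$. If this framed sphere is trivial, the result is $(M\times I)\#(S^j\times S^{n-j})$.
\end{remark}

The adjunctions below are standard, see \cite[Section 3.4]{Lu}. What matters is the indices that occur.

\begin{lemma}\label{biadjoint}
Let $M\colon N\to N'$ be a 1-morphism, each component of which meets both $N$ and $N'$. Then $M^\dagger$ is both left and right adjoint to $M$ in $\Bord_n^\circ$. In particular, $\Z(M)$ preserves all limits and preserves compact projective objects.
\end{lemma}

\begin{proof}
The cobordism $M$ has a handle decomposition without handles of index $0$ or $n-1$. We may therefore assume that it has a single handle, of index $1\leq i\leq n-2$. Apply Remark \ref{double} in dimension $n-1$. It shows that an $i$-handle gives a 2-morphism $\id_N\Rightarrow M^\dagger M$, and that an $(n-1-i)$-handle gives $\id_{N'}\Rightarrow MM^\dagger$. The reverse of the latter is an $(i+1)$-handle $MM^\dagger\Rightarrow\id_{N'}$.

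In both triangle composites the $i$-handle cancels the $(i+1)$-handle, so $M\dashv M^\dagger$. The reverse handles, of indices $n-1-i$ and $n-i$, give $M^\dagger\dashv M$. All four indices lie in $[1,n-1]$. The last statement holds because $\Z(M)$ has a left adjoint and a cocontinuous right adjoint.
\end{proof}

\subsection{The category of the sphere}\label{lines}

Put $\E=\Z(S^{n-2})$. Complements of small balls in $D^{n-1}$ make $\E$ an algebra over the little $(n-1)$-discs. Since $n-1\geq3$, it is symmetric monoidal. Its unit is $\unit=\Z(D^{n-1})$, and its product $T\colon\E\boxtimes\E\to\E$ is the value on the pair of pants. The functor $T$ is symmetric monoidal. Let $T^\dagger$ be the value on the reverse pair of pants. The four structure maps from Lemma \ref{biadjoint} are:
\begin{center}
\begin{tabular}{||c|c|c||}
\hline
Adjunction & Unit & Counit\\ \hline\hline
$T\dashv T^\dagger$ & $\eta$, index $1$ & $\epsilon$, index $2$\\
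$T^\dagger\dashv T$ & $\epsilon^\dagger$, index $n-2$ & $\eta^\dagger$, index $n-1$\\ \hline
\end{tabular}
\end{center}
In particular the tensor products of $\E$ and of $\E\boxtimes\E$ are exact in each variable.

If $N$ is connected, the cylinder $N\times I$ with a ball removed makes $\Z(N)$ an $\E$-module category. We write the action as $X\act Y$. It is exact in each variable by Lemma \ref{biadjoint}.

The commutative algebra $\End(\unit)$ acts on $\Z(M)$ for every connected 1-morphism $M$, through a ball in $M$. The action does not depend on the ball, since any two are isotopic. Define
\[s=\Z\bigl(\id_{D^{n-1}}\#(S^2\times S^{n-2})\bigr)\in\End(\unit).\]
This 2-morphism lies in $\Bord_n^\circ$ by Remark \ref{double}. If $W$ is a connected 2-morphism with connected target, then
\begin{equation}\label{connsum}
\Z\bigl(W\#(S^2\times S^{n-2})\bigr)=s\cdot\Z(W).
\end{equation}

\begin{lemma}\label{modulefunctor}
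Let $\E\boxtimes\E$ act on itself by multiplication, and on $\E$ through $T$. Both adjunctions between $T$ and $T^\dagger$ are adjunctions of $\E\boxtimes\E$-module functors. All compact projective objects of $\E$ and of $\E\boxtimes\E$ are dualizable.
\end{lemma}

\begin{proof}
Place the two inner balls of the pair of pants on the first coordinate axis. The middle segment of the axis is the core of the 1-handle. The two outer segments are arcs joining the inputs to the output. Sliding extra balls along these arcs makes $T$ and $T^\dagger$ into $\E$-bimodule functors. For $T$ this structure is the associativity constraint.

The four handles in the table are attached near the core and the cocore of the 1-handle. They are disjoint from the two arcs, so they commute with the slides. Thus both adjunctions are adjunctions of bimodule functors. As $\E$ is symmetric, this is the first claim.

By \cite[Definition-Proposition 1.3]{BJS}, compact projectives are dualizable if and only if $T$ has a cocontinuous right adjoint whose canonical bimodule structure is strong. We have just verified this condition. The compact projectives of $\E\boxtimes\E$ are summands of objects $P\boxtimes Q$ with $P,Q$ compact projective, so they are dualizable too.
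\end{proof}

The tensor product of a compact projective with a dualizable object is compact projective. Since $P^\vee$ is a summand of $P^\vee\otimes P\otimes P^\vee$, compact projectives are closed under duals.

\subsection{Exact tensor products}

In this subsection $\cA$ is an abelian monoidal category whose tensor product is exact in each variable. The two arguments below are those of \cite[Theorem 4.3.1]{EGNO} and \cite[Proposition 1.17]{DM}. We include them because we assume neither finiteness nor rigidity.

\begin{lemma}\label{reduced}
If $a\in\End(\unit_\cA)$ and $a^2=0$, then $a=0$.
\end{lemma}

\begin{proof}
Put $J=\im a$ and $K=\ker a$. Then $J\otimes J=\im(a\otimes a)=\im(a^2)=0$. The object $K\otimes J$ is the image of $\id_K\otimes a$, which is the restriction of $a$ to $K$. So $K\otimes J=0$ as well. Tensoring $0\to K\to\unit\to J\to0$ with $J$ gives $J=0$.
\end{proof}

\begin{lemma}\label{split}
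Suppose that $\cA$ is symmetric, $X$ is dualizable, and $f\colon X\to\unit$ is a morphism. Then $\unit=\im f\oplus\ker f^\vee$.
\end{lemma}

\begin{proof}
For any subobject $L\subset\unit$, the map $L\otimes(\unit/L)\to\unit/L$ is both injective and zero. Hence $L\otimes(\unit/L)=0$ and $L\otimes L\cong L$.

Put $J=\im f$ and $K=\ker f^\vee$. For any $Y$, duality shows that $f\otimes\id_Y=0$ if and only if $f^\vee\otimes\id_Y=0$. That is, $J\otimes Y=0$ if and only if $(\unit/K)\otimes Y=0$. Taking $Y=K$ gives $J\otimes K=0$, so $J\cap K\cong(J\cap K)^{\otimes2}=0$. Taking $Y=\unit/J$ gives $\unit/(J+K)\cong(\unit/K)\otimes(\unit/J)=0$.
\end{proof}

\section{Finiteness}\label{finiteness}

Put $A=T^\dagger(\unit)$. Since $T^\dagger$ is right adjoint to a symmetric monoidal functor, $A$ is a commutative algebra in $\E\boxtimes\E$. By Lemma \ref{modulefunctor}, the monad $T^\dagger T$ is $-\otimes A$.

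\begin{lemma}\label{Adual}
The object $A$ is dualizable.
\end{lemma}

\begin{proof}
The functor $T^\dagger T$ is its own right adjoint, so the internal Hom functor $[A,-]$ is cocontinuous. The canonical map $[A,\unit\boxtimes\unit]\otimes X\to[A,X]$ is invertible for dualizable $X$. It is therefore invertible for compact projective $X$, and then for all $X$. Take $X=A$.
\end{proof}

\begin{prop}\label{product}
There is a decomposition $\unit=\bigoplus_{\alpha\in\Lambda}\unit_\alpha$ such that $\E\simeq\prod_\alpha\E_\alpha$, where $\E_\alpha=\unit_\alpha\otimes\E$ is a finite symmetric tensor category.
\end{prop}

\begin{proof}
\emph{Step 1: decomposing the unit.} The object $\unit$ is the directed union of the images of the maps $P\to\unit$ with $P$ compact projective. Each such image is a summand by Lemma \ref{split}. A summand of $\unit$ cuts out a direct factor of $\E$, which inherits the conclusions of Lemmas \ref{modulefunctor} and \ref{Adual}. It is enough to treat each of these factors, so assume that $\unit$ is finitely generated.

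Put $R=\End(\unit)$ and choose an epimorphism $P\to\unit$ from a compact projective. Then $\End(\unit\boxtimes\unit)$ is the subspace of $\Hom(P,\unit)^{\otimes2}$ on which the relations of $\unit$ vanish in each factor. This subspace is $R\otimes R$.

Let $u\colon\unit\boxtimes\unit\to A$ be the unit of the algebra. Lemma \ref{split}, applied to $u^\vee$, gives an idempotent $e\in R\otimes R$ with $\ker e=\ker u$. Since $T^\dagger$ is a module functor, $R\otimes R$ acts on $A$ through the multiplication $m\colon R\otimes R\to R$. Hence
\[(r\otimes1-1\otimes r)\,e=0\qquad\text{for all }r\in R.\]
The map $T(u)$ is split injective by a triangle identity, and $T$ is exact, so $m(e)=1$. Thus $R$ is a separable commutative $k$-algebra, that is, a finite product of copies of $k$.

Passing to a factor again, we may assume $R=k$. A non-zero subobject of $\unit$ contains a non-zero image of a compact projective, which is a summand. So $\unit$ is simple. For the same reason $\unit\boxtimes\unit$ is simple.

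\emph{Step 2: morphism spaces.} Let $X\in\E\boxtimes\E$ be non-zero, and choose a non-zero map $P\to X$ from a compact projective. It gives an embedding $\unit\boxtimes\unit\to P^\vee\otimes X$. Applying $T$ shows that $T(X)\neq0$. As $T$ is exact, it reflects isomorphisms.

Now let $P,Q\in\E$ be compact projective. Both $T$ and $T(P\boxtimes-)=P\otimes-$ preserve products. Therefore $P\boxtimes-$ preserves products. Apply this to a product of copies of $P$ and evaluate at $Q\boxtimes Q$. With $V=\Hom(Q,P)$, we find that
\[V\otimes\prod_IV\longrightarrow\prod_I(V\otimes V)\]
is bijective for every set $I$. This forces $\dim V<\infty$.

\emph{Step 3: a generator.} Write $A$ as the directed union of its finitely generated subobjects $A_j$. The coevaluation of $A$ lands in some $A_j\otimes A^\vee$, so $A=A_j$. Hence there is an epimorphism $P_0\boxtimes P_0\to A$ with $P_0\in\E$ compact projective. By adjunction,
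\[\Hom(P\boxtimes Q,A)=\Hom(P\otimes Q,\unit)=\Hom(P,Q^\vee).\]
The epimorphism therefore says that every map $P\to Q^\vee$, with $P,Q$ compact projective, is a sum of maps factoring through $P_0$. Taking $Q=P^\vee$ and the identity shows that $P_0$ is a generator. By Step 2, the category is finite.

Finally, an object $X$ of finite length is the cokernel of a map $P\to Q$ of compact projectives. Exactness gives $[X,Y]=\ker(Q^\vee\to P^\vee)\otimes Y$ for all $Y$, so $X$ is dualizable.
\end{proof}

We write $e_\alpha\in\End(\unit)$ for the projection onto $\unit_\alpha$, and $s_\alpha\in k$ for the scalar by which $s$ acts on it.

\section{The invariant of $S^2\times S^{n-2}$}\label{nonvanishing}

\subsection{Surgery on a circle}

\begin{theorem}\label{sinvertible}
For every $\alpha\in\Lambda$ we have $s_\alpha\neq0$.
\end{theorem}

\begin{proof}
The category $\mathcal C=\Z(S^{n-3}\times S^1)$ is monoidal. Its product comes from the $(n-2)$-dimensional pair of pants times $S^1$, and its unit is $\unit_{\mathcal C}=\Z(D^{n-2}\times S^1)$. Since $n\geq4$, this pair of pants is connected. By Lemma \ref{biadjoint} the tensor product of $\mathcal C$ is exact in each variable, so Lemma \ref{reduced} applies to it.

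Let $\Delta$ be the endomorphism of $D^{n-2}\times S^1$ given by a 2-handle along the core circle, with the product framing, followed by the reverse $(n-2)$-handle. Write $B=D^{n-2}\times I$, and let $B_0$ be a small ball in its interior. By Remark \ref{double},
\[\Delta=\bigl((B\setminus \operatorname{int}B_0)\times S^1\bigr)\cup\bigl(\partial B_0\times D^2\bigr).\]
The composite $\Delta\circ\Delta$ is obtained from $\Delta$ by a further surgery on a circle $\{b\}\times S^1$, and we may take $b$ close to $\partial B_0$. A neighbourhood of $\partial B_0\times D^2$ is $S^{n-2}\times\mathbb R^2$. In it, the circle is a round circle in a plane $\{x\}\times\mathbb R^2$, framed by the radial vector and a basis of $T_xS^{n-2}$. This framed circle is trivial, so
\[\Delta\circ\Delta\cong\Delta\#(S^2\times S^{n-2}).\]
Put $\delta=e_\alpha\cdot\Z(\Delta)\in\End(\unit_{\mathcal C})$. By \eqref{connsum},
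\begin{equation}\label{deltasquare}
\delta^2=s_\alpha\,\delta.
\end{equation}

We claim that $\delta\neq0$. Let $W\colon D^{n-1}\Rightarrow M$ be the attachment of a 1-handle, so that $M=D^{n-1}\#(S^1\times S^{n-2})$. Choose a tubular neighbourhood $D^{n-2}\times S^1$ of the circle $S^1\times\{x\}$ in $M$. Its complement defines a functor $F\colon\mathcal C\to\E$ with $F(\unit_{\mathcal C})=\Z(M)$.

Perform $W$, then $\Delta$ in this neighbourhood, and then $W^\dagger$. The four handles have indices $1,2,n-2,n-1$. The first two cancel, and the last two are their reverses. The composite is thus the identity of $D^{n-1}$. Inserting $e_\alpha$ in a ball away from the handles, we get
\[\Z(W^\dagger)\circ F(\delta)\circ\Z(W)=e_\alpha\neq0.\]
So $\delta\neq0$. Lemma \ref{reduced} gives $\delta^2\neq0$, and \eqref{deltasquare} gives $s_\alpha\neq0$.
\end{proof}

\begin{remark}
For $n=3$ the pair of pants in this proof consists of three intervals. One of them misses the target, so Lemma \ref{biadjoint} does not apply. The conclusion fails too: the Lyubashenko invariant of $S^2\times S^1$ vanishes for a non-semisimple modular category.
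\end{remark}

\subsection{Separability of the coend}

An algebra is \emph{separable} if its multiplication has a section as a map of bimodules. For a finite symmetric tensor category $\mathcal D$, let
\[\cO_{\mathcal D}=\int^{X\in\mathcal D}X^\vee\otimes X\]
be its coend, taken over objects of finite length. This commutative algebra is the coordinate ring of the fundamental group of $\mathcal D$ \cite[Section 8]{De90}. It is the image under the tensor product functor of the algebra $\int^XX^\vee\boxtimes X$, which is the value on $\unit$ of the right adjoint of that functor. In particular $\cO_{\E_\alpha}=TT^\dagger(\unit_\alpha)$.

\begin{corol}\label{separable}
The algebra $\cO_{\E_\alpha}$ is separable.
\end{corol}

\begin{proof}
The map $\epsilon^\dagger$ is an $(n-2)$-handle along the equator of $S^{n-2}\times\{1/2\}$, which is a trivial framed sphere, and $\epsilon$ is its reverse. Remark \ref{double} and \eqref{connsum} give $\epsilon\circ\epsilon^\dagger=s\cdot\id$. By Theorem \ref{sinvertible}, $s$ is invertible.

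The multiplication of the monad $T^\dagger T$ is $T^\dagger\epsilon T$. It has the section $T^\dagger(s^{-1}\epsilon^\dagger)T$, which is a bimodule map over the monad by naturality. By Lemma \ref{modulefunctor} this is a transformation of module functors. It therefore comes from a bimodule section $A\to A\otimes A$. Now apply the monoidal functor $T$ and project to $\E_\alpha$.
\end{proof}

\section{The finite group}\label{group}

We use the following results on a finite symmetric tensor category $\mathcal D$. Tensor functors are exact and faithful.
\begin{itemize}
\item In characteristic zero, $\mathcal D$ has a symmetric tensor functor to super vector spaces \cite{De02}.
\item Suppose that all simple objects of $\mathcal D$ are invertible. In characteristic $p>2$, it has a symmetric tensor functor to super vector spaces \cite{EG1}. In characteristic 2, it has one to the category $\mathcal D_2$ of modules over $H=k[d]/(d^2)$, with $d$ primitive and $R$-matrix $1\otimes1+d\otimes d$ \cite{EG2}.
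\item A symmetric tensor functor $F$ to (super) vector spaces identifies $\mathcal D$ with $\Rep(\mathcal G,z)$, where $\mathcal G$ is the (super) group scheme with coordinate ring $F(\cO_{\mathcal D})$ \cite[Section 8]{De90}.
\end{itemize}

\begin{theorem}\label{algebraic}
Let $\mathcal D$ be a finite symmetric tensor category such that $\cO_{\mathcal D}$ is separable. Then $\mathcal D\simeq\Rep(G,z)$ for a finite group $G$, with $z=1$ in characteristic 2.
\end{theorem}

\begin{proof}
Call a symmetric tensor functor $F\colon\mathcal D\to\mathcal D'$ \emph{surjective} if every object is a subquotient of some $F(X)$. For such a functor, the canonical algebra map $F(\cO_{\mathcal D})\to\cO_{\mathcal D'}$ is an epimorphism. Indeed, its image contains the matrix coefficients of every $F(X)$, and hence those of their subquotients. So $\cO_{\mathcal D'}$ is again separable.

We first construct a surjective functor to a category whose simple objects are invertible. Every module over a separable commutative algebra $B$ is a summand of a free one. The category $\mathcal D_B$ of $B$-modules is therefore rigid, and $\Hom(\unit,B)$ is a product of copies of $k$ by Lemma \ref{reduced}. It follows that $\cO_{\mathcal D}$ is a product of separable commutative algebras $B$ with $\Hom(\unit,B)=k$.

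Suppose that one of these factors $B$ is not $\unit$. Then $B\otimes-\colon\mathcal D\to\mathcal D_B$ is a surjective functor of finite symmetric tensor categories. It takes a projective generator $P$ to a projective generator, and
\[\dim\End_B(B\otimes P)=\dim\Hom(P,B\otimes P)>\dim\End(P).\]
Replace $\mathcal D$ by $\mathcal D_B$ and $P$ by $B\otimes P$, and repeat. Tensor functors preserve Frobenius--Perron dimension, which bounds the length of an object. So the dimensions above never exceed $\operatorname{FPdim}(P)^2$, and the process stops. We obtain a surjective functor $\mathcal D\to\mathcal D'$ such that $\cO_{\mathcal D'}$ is a sum of copies of $\unit$.

Let $X\in\mathcal D'$ be simple. The simple object $X^\vee\boxtimes X$ embeds in $\int^YY^\vee\boxtimes Y$, so $X^\vee\otimes X$ embeds in $\cO_{\mathcal D'}$. As $\Hom(\unit,X^\vee\otimes X)=k$, we get $X^\vee\otimes X\cong\unit$.

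In characteristic different from 2, the quoted results now give a symmetric tensor functor from $\mathcal D'$ to super vector spaces. In characteristic 2 they give one to $\mathcal D_2$. It either lands in the subcategory of trivial modules or is surjective. Since $H$ is commutative, its coadjoint action is trivial, and the $R$-matrix does not affect the product of the coend. Thus $\cO_{\mathcal D_2}=H^*=k[x]/(x^2)$. This is not separable, so the functor lands in vector spaces.

In all cases $\mathcal D\simeq\Rep(\mathcal G,z)$, where the coordinate ring of $\mathcal G$ is a separable commutative (super) algebra. Such an algebra is semisimple. Its odd elements generate a nilpotent ideal, so they vanish, and it is a product of copies of $k$. Hence $\mathcal G$ is a finite group. Conjugation by $z$ is the parity automorphism of $\mathcal G$, so $z$ is central.
\end{proof}

Together with Proposition \ref{product} and Corollary \ref{separable}, this proves the first part of Theorem \ref{main}.

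\begin{corol}\label{sphere}
$\Z(S^{n-2})\simeq\prod_{\alpha\in\Lambda}\Rep(G_\alpha,z_\alpha)$ for finite groups $G_\alpha$.
\end{corol}

\section{From the sphere to all manifolds}\label{allN}

\subsection{The category of a closed manifold}

Let $N$ be a closed connected $(n-2)$-manifold. The decomposition of $\unit$ gives $\Z(N)\simeq\prod_\alpha\cM_\alpha$, with $\cM_\alpha=\unit_\alpha\act\Z(N)$.

Fix $\alpha$ and put $\Gamma=G_\alpha/\langle z_\alpha\rangle$. Let $B\in\Rep(\Gamma)\subset\E_\alpha$ be the algebra of functions on $\Gamma$. It is separable, and summation over $\Gamma$ is an epimorphism $B\to\unit_\alpha$. It is also compact projective: the order of $z_\alpha$ is invertible in $k$, so $B$ is a summand of the regular representation of $G_\alpha$. Let $\mathcal S_\alpha(N)$ be the category of $B$-modules in $\cM_\alpha$. Right translation gives an action of $\Gamma$ on it.

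\begin{theorem}\label{values}
The category $\cM_\alpha$ is finite, $\mathcal S_\alpha(N)$ is finite semisimple, and $\cM_\alpha\simeq\mathcal S_\alpha(N)^\Gamma$.
\end{theorem}

\begin{proof}
The manifold $N$ is dual to $\overline N$ in $\Bord_n^\circ$, since the snake identities are witnessed by diffeomorphisms. So $\Z(\overline N)=\Z(N)^*$. Remove a ball from the evaluation cobordism and regard the new sphere as outgoing. This gives a functor
\[F\colon\Z(N)^*\boxtimes\Z(N)\to\E,\qquad \mathrm{ev}=C\circ F,\]
where $C\colon\E\to\Vect$ is the value on the disc $S^{n-2}\to\emptyset$. The reverse cobordism gives a functor $F^\dagger$. Bending one end of it shows that $F^\dagger(X)$ is the endofunctor $X\act-$ of $\Z(N)$. By Lemma \ref{biadjoint}, both $F$ and $F^\dagger$ preserve compact projectives.

In particular $F^\dagger(B)$ is compact projective. By \eqref{duality}, there is a compact projective $Q\in\Z(N)$ such that
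\begin{equation}\label{summand}
B\act-\quad\text{is a direct summand of}\quad\Hom(Q,-)\otimes Q.
\end{equation}
Every $Y\in\cM_\alpha$ is a quotient of $B\act Y$. Hence the component $Q_\alpha$ is a projective generator of $\cM_\alpha$.

We show next that $\End(Q)=C(F(Q^*\boxtimes Q))$ is finite dimensional. It suffices to prove that $\dim C(P)<\infty$ for compact projective $P\in\E$. The functor $C\circ T$ is the evaluation of a self-duality of $\E$. By \eqref{duality}, its value on a pair of compact projectives is a morphism space between compact projectives of $\E$. Such spaces are finite dimensional by Proposition \ref{product}. Since $P$ is a summand of $(P\otimes P^\vee)\otimes P$, the claim follows. So $\cM_\alpha$ is finite. The category $\mathcal S_\alpha(N)$ is finite as well, with projective generator $B\act Q_\alpha$.

Let $Y$ be a $B$-module. By separability it is a summand of the free module $B\act Y$. By \eqref{summand}, the underlying object of $Y$ is then projective in $\cM_\alpha$. A free module on a projective object is projective, so $B\act Y$ and its summand $Y$ are projective $B$-modules. Thus $\mathcal S_\alpha(N)$ is semisimple.

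The last claim is Galois descent. The free module functor $\cM_\alpha\to\mathcal S_\alpha(N)$ is an exact and faithful left adjoint, hence comonadic. The isomorphism $B\otimes B\cong\prod_\Gamma B$ identifies the coalgebras over its comonad with $\Gamma$-equivariant objects.
\end{proof}

This completes the proof of Theorem \ref{main}. If every $|G_\alpha|$ is invertible in $k$, each $\cM_\alpha$ is finite semisimple by Maschke's theorem. The values on disconnected manifolds are tensor products of the values on components. This proves the first statement of Corollary \ref{charzero}.

\subsection{Restoring the missing handles}

We use the main theorem of \cite{H24}. Suppose given a symmetric monoidal functor on the bicategory of closed $(n-2)$-manifolds, cobordisms and diffeomorphisms, together with a value for the standard handle of each index $0,\dots,n$. Assume that:
\begin{enumerate}
\item[(a)] each pair of consecutive handles satisfies the cancellation relation;
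\item[(b)] each handle of index $1,\dots,n-1$ is invariant under the involution that reverses its attaching sphere.
\end{enumerate}
Then these data come from a unique symmetric monoidal functor on $\Bord_n$.

\begin{theorem}\label{extension}
The functor $\Z$ extends to $\Bord_n$ if and only if $\Lambda$ is finite and every $|G_\alpha|$ is invertible in $k$. The extension is unique. It agrees with any given extension of $\Z$ to $\Bord_n^{[1,n]}$ or to $\Bord_n^{[0,n-1]}$.
\end{theorem}

\begin{proof}
Let $U\colon\Vect\to\E$ and $C\colon\E\to\Vect$ be the values on the two discs. If $\Z$ extends, the 0-handle and the 1-handle give an adjunction $U\dashv C$. Then $\Hom(\unit,-)=C$ is cocontinuous, so $\unit$ is compact projective. By Corollary \ref{sphere} this is the stated condition.

Conversely, assume the condition, so that $\E$ is finite semisimple. The 1-handle and the $(n-1)$-handle give transformations
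\[\mu_X\colon C(X)\otimes\unit\to X,\qquad\mu^\dagger_X\colon X\to C(X)\otimes\unit.\]
Neither vanishes on $\E_\alpha$. Indeed, the maps $\Z(W)$ and $\Z(W^\dagger)$ in the proof of Theorem \ref{sinvertible} are whiskerings of $\mu$ and $\mu^\dagger$, and that proof shows that their products with $e_\alpha$ are non-zero.

The functor $X\mapsto C(X\otimes-)$ is an equivalence $\E\to\E^*$. It sends $\unit_\alpha$ to a simple object, so $C|_{\E_\alpha}\cong\Hom(J_\alpha,-)$ for a simple $J_\alpha\in\E_\alpha$. Since $\mu$ does not vanish on $\E_\alpha$, we must have $J_\alpha\cong\unit_\alpha$. Thus $C(\unit_\alpha)$ is one dimensional, and $\mu_{\unit_\alpha}$ and $\mu^\dagger_{\unit_\alpha}$ are both non-zero. As $\Z(S^{n-1})=C(\unit)$, the maps $\mu_\unit$ and $\mu^\dagger_\unit$ induce isomorphisms
\[\Z(S^{n-1})\xrightarrow{\ \sim\ }\End(\unit),\qquad\Z(S^{n-1})^*\xrightarrow{\ \sim\ }\End(\unit).\]

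A value for the 0-handle is a vector in $\Z(S^{n-1})$. Its cancellation with the 1-handle says that the first isomorphism sends it to $\id_\unit$. So there is exactly one such value. In the same way there is exactly one value for the $n$-handle that cancels the $(n-1)$-handle. All other relations in (a) and (b) are equalities of 2-morphisms in $\Bord_n^\circ$, so $\Z$ satisfies them.

We obtain a functor on $\Bord_n$. It agrees with $\Z$ on mapping cylinders and on handles of index $1,\dots,n-1$, hence on $\Bord_n^\circ$. The two uniqueness statements follow because the values on the 0-handle and the $n$-handle were forced.
\end{proof}

If $\Z$ takes values in $\Lincat$, then $\Lambda$ is finite. This proves the second statement of Corollary \ref{charzero}.

\section{Consequences and limits}\label{consequences}

For a closed $(n-3)$-manifold $K$, the reduction $\Z(-\times K)$ of a non-compact $n$-dimensional theory is a non-compact 3-dimensional theory. Its circle category is $\Z(S^1\times K)$. Corollary \ref{charzero} therefore gives the following.

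\begin{corol}
In characteristic zero, a non-compact 3d TQFT with non-semisimple circle category is not the dimensional reduction of any non-compact once extended TQFT of higher dimension with values in $\Bimod$.
\end{corol}

The theories of \cite{La} attached to non-semisimple modular categories thus have no such lift. The finiteness in Theorem \ref{values} gives an obstruction in every characteristic.

\begin{exmp}
The skein categories and skein modules of a ribbon category define a functor to $\Bimod$ on surfaces, 3-cobordisms and diffeomorphisms, see \cite{H25}. Suppose that it extends over the 4-dimensional handles of index 1, 2 and 3. By Theorem \ref{values}, the value on a closed connected surface is a product of finite categories. Its compact projective objects then have finite dimensional endomorphism algebras. In particular all skein algebras of closed surfaces are finite dimensional. The Kauffman bracket skein algebra of the torus is infinite dimensional, so that theory admits no such extension, for any value of its parameter.
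\end{exmp}

We close with three comments on the hypotheses. The bound $n\geq4$ is sharp by \cite{La,DR}. The restriction on the characteristic in Corollary \ref{charzero} is needed, by the non-compact example of \cite{CGHP} in positive characteristic. Lastly, one cannot also remove the $(n-1)$-handle.

\begin{exmp}
Let $R$ be any commutative $k$-algebra. Send a closed $(n-2)$-manifold $N$ to the category of $R^{\otimes\pi_0N}$-modules, and a 1-morphism $M$ to the bimodule $R^{\otimes\pi_0M}$. Gluing gives a pushout on $\pi_0$, and hence a relative tensor product. If $W\colon M\Rightarrow M'$ has only handles of index at most $n-2$, then $\pi_0M'\to\pi_0W$ is bijective. So $W$ induces a map $\pi_0M\to\pi_0M'$, compatibly with both compositions and with disjoint union. This defines a symmetric monoidal functor $\Bord_n^{[0,n-2]}\to\Bimod$. It is not semisimple for $R=k[x]/(x^2)$, and its compact projectives have infinite dimensional endomorphism algebras for $R=k[x]$.
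\end{exmp}

\end{document}
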